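\documentclass[12pt]{amsart}

\newenvironment{pf}{\emph{Proof. }}{\qed\smallskip}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{que}[subsection]{Question}

\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\q}[1]{\langle #1\rangle}

\begin{document}

\title{The exponent of an L-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We study the least power of the affine line which kills the
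difference of two varieties in the Grothendieck ring. In particular, we show
that for Borisov's Pfaffian--Grassmannian pair it is the first power. The best
bound known was the sixth.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{L-equivalence}
All varieties are complex; they are reduced but may be reducible. Let
$K_0[\cV_\bbC]$ be the Grothendieck ring of varieties and put $\bbL=[\bbA^1]$.
Borisov [Bo] discovered that $\bbL$ is a zero divisor. Following Kuznetsov and
Shinder [KS], one calls smooth projective connected varieties $X$, $Y$
{\it L-equivalent} if
$$\bbL^r([X]-[Y])=0$$
for some $r\geq 0$. The least such $r$ was singled out in [KS] as an invariant
of the pair. We call it the {\it exponent} and denote it by $e(X,Y)$.

\subsection{Three pairs of Calabi--Yau threefolds}\label{pairs}
In each of the following examples the data are assumed general. Then $X$ and
$Y$ are smooth Calabi--Yau threefolds which are L-equivalent and not
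birational.

\medskip

(a) Let $\dim V=7$ and let $W\subset\Lambda^2V^\vee$ be a $7$-dimensional space
of skew forms. Let $X\subset\Gr(2,V)$ consist of the planes isotropic for all
forms in $W$, and let $Y\subset\bbP(W)$ consist of the forms of rank $\leq 4$
(see [BC]). This is the example of Borisov, who proved that
$(\bbL^2-1)(\bbL-1)\bbL^7$ kills $[X]-[Y]$. Martin [Mar] improved this to
$e(X,Y)\leq 6$.

(b) Let $X$ be the intersection of two translates of $\Gr(2,5)$ in $\bbP^9$,
and $Y$ the intersection of their projective duals (see [BCP], [OR]). Borisov,
C\u{a}ld\u{a}raru and Perry [BCP] proved that $e(X,Y)\leq 4$.

(c) Let $M$ be a divisor of bidegree $(1,1)$ in the variety of flags
$U_2\subset U_3\subset\bbC^5$. Let $X\subset\Gr(2,5)$ and $Y\subset\Gr(3,5)$ be
the loci over which the fibres of $M$ are planes. Kapustka and Rampazzo [KR]
proved that $e(X,Y)\leq 2$.

\begin{que} What are the exponents of these pairs?
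\end{que}

For some other pairs the exponent is known to be $1$. These include the
threefolds attached to $G_2$ in [IMOU], K3 surfaces of degrees $8$ and $2$ in
[KS], K3 surfaces of degree $12$ in [HL], and genus one curves of degree $5$
over non-closed fields in [LS]. The last two results improved earlier bounds by
means of Cremona transformations. We show that the larger numbers in (a), (b),
(c) come only from the method of proof.

\begin{thm}\label{main}
For each of the pairs {\rm (a), (b), (c)} we have $e(X,Y)=1$. More precisely, a
polynomial $P\in\bbZ[t]$ satisfies $P(\bbL)([X]-[Y])=0$ if and only if
$P(0)=0$.
\end{thm}

The identities behind this theorem need no smoothness or transversality. Case
(a) is part of a formula for all linear sections of $\Gr(2,n)$ with $n$ odd
(Theorem \ref{pfaffian}), and case (c) extends to larger flag varieties
(Theorem \ref{flags}). For Manivel's double spinor fivefolds [Man] we lower the
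bound on the exponent from $7$ to $2$ (Theorem \ref{spinor}). We have not
decided whether it is $1$ or $2$ in that case, and we do not know whether any
pair has exponent greater than $1$.

\subsection{The Grothendieck ring near $\bbL=0$}
The known bounds come from universal hyperplane sections. These give relations
involving a high power of $\bbL$ and no other factor. We look instead for
relations with a low power of $\bbL$, and accept any extra factor $P(\bbL)$
with $P(0)=1$. Such a factor is invertible modulo every power of $\bbL$, so the
old relation removes it from the new one.

In other words, once an L-equivalence is known, its exponent can be computed
after inverting all these $P(\bbL)$. In the next section we use the same
localization, together with weak factorization, to describe the pairs of
exponent zero.

\begin{thm}\label{zero}
Let $X$, $Y$ be L-equivalent smooth projective varieties with nef canonical
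classes. Then $e(X,Y)=0$ if and only if $X$ and $Y$ are birational.
\end{thm}

The ``only if'' part is a well known consequence of the theorem of Larsen and
Lunts [LL].

\section{A localization of the Grothendieck ring and birational equivalence}

\subsection{Preliminaries} We begin with some notation and three standard
facts. For $m\geq 0$ put
$$\q{m}=1+\bbL+\cdots+\bbL^{m-1}.$$
This is the class of the space $\bbP(E)$ of lines in an $m$-dimensional vector
space $E$. In particular $\q{0}=0$.

\medskip

\noindent A. The Hodge--Deligne polynomial shows that
$\bbZ[\bbL]\subset K_0[\cV_\bbC]$ is a polynomial ring. In it we have
$\q{a+b}=\q{a}+\bbL^a\q{b}$ and, for $a\geq b\geq 1$,
\begin{eqnarray}
\q{a-1}\q{b}-\q{a}\q{b-1}&=&\bbL^{b-1}\q{a-b},\label{id1}\\
\q{b}\q{a-b+1}-\q{a}&=&\bbL\q{b-1}\q{a-b}.\label{id2}
\end{eqnarray}
To check these, multiply by $(\bbL-1)^2$.

\medskip

\noindent B. Let $\phi$ be a morphism of vector bundles over a variety $B$. The
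rank of $\phi$ partitions $B$ into locally closed subvarieties. Over each of
them the kernels form a vector bundle, and the associated projective and
Grassmann bundles are Zariski locally trivial. So if the fibres of $Z\to B$ are
Grassmannians of such kernels, or products of these, then $[Z]$ is the sum over
the strata of the class of the stratum times the class of the fibre. We will
use this without further comment.

\medskip

\noindent C. Larsen and Lunts [LL] proved that $K_0[\cV_\bbC]/(\bbL)$ is the
free abelian group on the stable birational classes of irreducible varieties, a
smooth projective connected variety being sent to its own class. Two stably
birational varieties which are not uniruled are birational, since each is the
base of the maximal rationally connected fibration of the same variety. Hence
if $X$, $Y$ are smooth, projective, connected, not uniruled and not birational,
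then $[X]-[Y]$ has infinite order modulo $\bbL$.

\medskip

\begin{defn} Let $\Sigma\subset K_0[\cV_\bbC]$ be the multiplicative set of
elements $P(\bbL)$, where $P\in\bbZ[t]$ and $P(0)=1$. It contains $\q{m}$ for
every $m\geq 1$.
\end{defn}

\begin{lemma}\label{cancel}
Let $a\in K_0[\cV_\bbC]$ be killed by a power of $\bbL$ and by an element of
$\Sigma$. Then $a=0$.
\end{lemma}

\begin{pf} Write the element of $\Sigma$ as $1-\bbL Q$. Then $a=\bbL Qa$, so
$a=\bbL^NQ^Na$ for all $N$.
\end{pf}

Smooth projective connected varieties $X$, $X'$ are {\it K-equivalent} if there
are birational morphisms $Z\to X$, $Z\to X'$ from a smooth projective variety
such that the relative canonical divisors $K_{Z/X}$ and $K_{Z/X'}$ are equal.
By a theorem of Kontsevich, $X$ and $X'$ then have the same class in a
completion of $K_0[\cV_\bbC][\bbL^{-1}]$. We need a version in which $\bbL$ is
not inverted. The use of weak factorization for such statements is not new (see
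[Ve], [Al]); we go through the argument in order to see which denominators
occur.

\begin{thm}[{[AKMW]}]\label{wf}
Let $Z_1$, $Z_2$ be smooth projective compactifications of an irreducible
variety $U$ whose boundaries are simple normal crossing divisors. They are
joined by a chain of such compactifications, each of which has a morphism
to $Z_1$ or to $Z_2$ extending the identity of $U$. Each step is a blowup, or
the inverse of a blowup, whose center is smooth, connected, lies in the
boundary and has normal crossings with it.
\end{thm}

\begin{prop}\label{keq}
If $X$ and $X'$ are K-equivalent, then $[X]-[X']$ is killed by an element of
$\Sigma$.
\end{prop}

\begin{pf} Let $Z\to X$ be a birational morphism from a smooth projective
variety, and let $D=\bigcup D_i$ be a simple normal crossing divisor on $Z$
containing the exceptional locus. Write $K_{Z/X}=\sum(b_i-1)D_i$, so that
$b_i\geq 1$. Let $D_J^\circ$ be the set of points which lie on $D_i$ precisely
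for $i\in J$. Put
$$I(Z,D)=\sum_J\frac{[D_J^\circ]}{\prod_{i\in J}\q{b_i}}
\in\Sigma^{-1}K_0[\cV_\bbC].$$
Adding to $D$ a component with $b_i=1$ does not change this element.

\medskip

\noindent{\it Claim.} {\it Let $Z'\to Z$ be the blowup of a smooth connected
center $C$ having normal crossings with $D$, and let $D'$ be the preimage of
$D\cup C$. Then $I(Z',D')=I(Z,D)$.}

\medskip

We may assume that $C$ has codimension $c\geq 2$. Let $D_1,\ldots,D_m$ be the
components containing $C$. Put $\beta_i=b_i$ for $i\leq m$ and $\beta_i=1$ for
$m<i\leq c$. The new exceptional divisor has coefficient $\beta-1$ in
$K_{Z'/X}$, where $\beta=\beta_1+\cdots+\beta_c$. Zariski locally on $C$ this
divisor is $C\times\bbP^{c-1}$, and the strict transforms of $D_1,\ldots,D_m$
cut out the first $m$ coordinate hyperplanes. Any other $D_j$ is transversal to
$C$. Its strict transform is its full preimage, so it contributes the same
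denominator upstairs and downstairs. Stratify $\bbP^{c-1}$ by the nonempty set
$T\subset\{1,\ldots,c\}$ of nonvanishing coordinates. The total weight of a
fibre is
\begin{eqnarray*}
\frac{1}{\q{\beta}}\sum_{T\neq\emptyset}
\frac{(\bbL-1)^{|T|-1}}{\prod_{i\notin T}\q{\beta_i}}
&=&\frac{1}{\q{\beta}\prod_i\q{\beta_i}}
\sum_{T\neq\emptyset}(\bbL-1)^{|T|-1}\prod_{i\in T}\q{\beta_i}.
\end{eqnarray*}
The last sum lies in $\bbZ[\bbL]$, and $\bbL-1$ times it equals
$\prod_i\bbL^{\beta_i}-1$. So the sum is $\q{\beta}$, and the weight of the
fibre is $1/\prod_{i\leq m}\q{b_i}$. This is the weight of its image in $C$,
which proves the claim.

\medskip

Now let $Z$ realize the K-equivalence, and let $U$ be a common dense open
subset of $X$, $X'$ and $Z$. After blowing up $Z$ we may assume that $D=Z-U$ is
a simple normal crossing divisor. The element $I(Z,D)$ is the same for $X$ and
for $X'$, so it suffices to show that it equals $[X]$.

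By Hironaka's principalization theorem there is a morphism $Z_1\to X$, an
isomorphism over $U$, such that $Z_1-U$ is a simple normal crossing divisor. It
is a composition of blowups whose centers have normal crossings with the
exceptional divisors already created. The claim gives
$I(Z_1,Z_1-U)=I(X,\emptyset)=[X]$. Apply Theorem \ref{wf} to $Z_1$ and $Z$.
Every variety in the chain maps to $X$, so $I$ is defined along the chain, and
by the claim it is constant.
\end{pf}

\noindent{\it Proof of Theorem \ref{zero}.} A smooth projective variety with
nef canonical class is not uniruled. So $[X]=[Y]$ implies that $X$ and $Y$ are
birational, by Remark C. Conversely, birational smooth projective varieties
with nef canonical classes are K-equivalent, by the negativity lemma
([KM], Lemma 3.39). Hence $[X]-[Y]$ is killed by an element of $\Sigma$. By
assumption it is also killed by a power of $\bbL$, and Lemma \ref{cancel}
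applies.\qed

\section{Computation of the exponents}

\subsection{Families of linear subspaces} Let $E$ be a vector space of
dimension $N$. By a {\it family of rank $a$} in $E$ we mean a subbundle $A$ of
rank $a$ of the trivial bundle with fibre $E$ over a variety $B$. The
annihilators of its fibres form a family $A^\perp$ of rank $N-a$ in $E^\vee$.
For families $A$, $A'$ in $E$ with bases $B$, $B'$ put
$$A\cdot A'=\bigl[\{(b,b',p)\in B\times B'\times\bbP(E)\mid
p\subset A_b\cap A'_{b'}\}\bigr]\in K_0[\cV_\bbC].$$
The next lemma is the familiar comparison between the kernel and the cokernel
of a map of vector bundles.

\begin{lemma}\label{duality}
Let $A$, $A'$ have ranks $a$, $a'$, and assume that $d=N-a-a'\geq 0$. Then
$$A^\perp\cdot A'^\perp=\q{d}[B][B']+\bbL^d\,(A\cdot A').$$
\end{lemma}

\begin{pf} Partition $B\times B'$ by the dimension $r$ of $A_b\cap A'_{b'}$.
The space $A_b^\perp\cap A'^\perp_{b'}$ annihilates $A_b+A'_{b'}$ and has
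dimension $d+r$. Finally $\q{d+r}=\q{d}+\bbL^d\q{r}$.
\end{pf}

\subsection{The Grassmannian of planes}\label{planes}
Let $V$ have odd dimension $n=2m+1\geq 5$, and let
$G=\Gr(2,V)\subset\bbP(\Lambda^2V)$. For $j\geq 0$ put
$$c_j=1+\bbL^2+\cdots+\bbL^{2j-2},$$
with $c_0=0$. Then
$$\q{2j}=\q{2}c_j,\qquad \q{2j+1}=1+\bbL\q{2}c_j,\qquad [G]=c_m\q{n}.$$
Let $F$ be the family of rank $n-1$ in $\Lambda^2V$ with base $\bbP(V)$ and
fibres
$$F_\ell=\ell\wedge V.$$
A point of $\bbP(\Lambda^2V)$ outside $G$ lies in no $F_\ell$. A plane
$U\in G$ lies in $F_\ell$ exactly for $\ell\in\bbP(U)$. A skew form $\omega$
lies in $F_\ell^\perp$ exactly for $\ell\in\bbP(\Ker\omega)$.

We also need the classes of the hyperplane sections of $G$. This computation is
the basis of the known bounds (see [Mar], [BCP], and [BL], [La] for general
$n$).

\begin{lemma}\label{hyperplane}
Let $T\subset\bbP(\Lambda^2V^\vee)$ be a locally closed subvariety consisting
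of forms with kernel of dimension $2j+1$. Then the variety of pairs
$(U,\omega)\in G\times T$ with $\omega|_U=0$ has class
$$\bigl(c_m\q{n-1}+\bbL^{n-1}c_j\bigr)[T].$$
\end{lemma}

\begin{pf} A family of skew forms of constant rank has a standard basis Zariski
locally. So our variety is a Zariski locally trivial bundle over $T$, whose
fibre $H$ is the variety of planes isotropic for one form $\omega$. Partition
$H$ by $i=\dim(U\cap\Ker\omega)$. Each piece is a Zariski locally trivial
affine space bundle over the product of $\Gr(i,\Ker\omega)$ and an isotropic
Grassmannian of $V/\Ker\omega$. Hence $[H]\in\bbZ[\bbL]$.

Now count flags $\ell\subset U$ with $U\in H$. For a given $\ell$ the planes
$U$ form a $\bbP^{n-2}$ if $\ell\subset\Ker\omega$, and a $\bbP^{n-3}$
otherwise. Using (\ref{id1}) with $a=n$, $b=n-1$ we get
$$\q{2}[H]=\q{n}\q{n-2}+\bbL^{n-2}\q{2j+1}=\q{n-1}^2+\bbL^{n-1}\q{2}c_j.$$
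It remains to cancel $\q{2}$ in the domain $\bbZ[\bbL]$.
\end{pf}

\begin{thm}\label{pfaffian}
Let $W\subset\Lambda^2V^\vee$ be any subspace of dimension $k\geq 1$. Put
$X=G\cap\bbP(W^\perp)$. Let $Y_j\subset\bbP(W)$ be the locus of forms with
kernel of dimension $2j+1$, and put $y=\sum_jc_j[Y_j]$.

(i) If $k<n$, then $[X]=c_m\q{n-k}+\bbL^{n-k}y$.

(ii) If $k\geq n$, then $\bbL\bigl(y-c_m\q{k-n}-\bbL^{k-n}[X]\bigr)=0$.

\noindent In particular, if $k=n$, then $\bbL([X]-y)=0$.
\end{thm}

\begin{pf} Put
$$\delta=\left\{
\begin{array}{ll}
[X]-c_m\q{n-k}-\bbL^{n-k}y & \mbox{if } k<n,\\
y-c_m\q{k-n}-\bbL^{k-n}[X] & \mbox{if } k\geq n.
\end{array}\right.$$

\noindent{\it First relation.} Consider the variety of pairs
$(U,\omega)\in G\times\bbP(W)$ with $\omega|_U=0$. Its fibre over $U$ is
$\bbP(W)$ if $U\in X$, and a hyperplane otherwise. Its projection to $\bbP(W)$
is described by Lemma \ref{hyperplane}. Hence
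$$c_m\q{n}\q{k-1}+\bbL^{k-1}[X]=c_m\q{n-1}\q{k}+\bbL^{n-1}y.$$
By (\ref{id1}) this says that $\bbL^{\min(k,n)-1}\delta=0$.

\medskip

\noindent{\it Second relation.} Regard $W^\perp$ as a family over a point. By
the description of $F$ in \ref{planes},
$$F\cdot W^\perp=\q{2}[X],\qquad
F^\perp\cdot W=\sum_j\q{2j+1}[Y_j]=\q{k}+\bbL\q{2}y.$$

Let $k<n$. Lemma \ref{duality} applies to the families $F^\perp$ and $W$, with
$d=n-k-1$. It gives
$$\q{2}[X]=\q{n-k-1}\q{n}+\bbL^{n-k-1}\bigl(\q{k}+\bbL\q{2}y\bigr).$$
By (\ref{id1}) with $a=n$, $b=n-k$, the terms on the right which do not involve
$y$ add up to $\q{n-1}\q{n-k}=\q{2}c_m\q{n-k}$. So $\q{2}\delta=0$, and
$\delta=0$ by Lemma \ref{cancel}.

Let $k\geq n$. Lemma \ref{duality} applies to the families $F$ and $W^\perp$,
with $d=k-n+1$. It gives
$$\q{k}+\bbL\q{2}y=\q{k-n+1}\q{n}+\bbL^{k-n+1}\q{2}[X].$$
By (\ref{id2}) we have $\q{k-n+1}\q{n}-\q{k}=\bbL\q{2}c_m\q{k-n}$. So
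$\q{2}\bbL\delta=0$, and Lemma \ref{cancel} applied to $\bbL\delta$ finishes
the proof.
\end{pf}

\begin{remark} In example (a) the second relation reads
$$\q{7}+\bbL\q{2}[Y]=\q{7}+\bbL\q{2}[X].$$
Both sides are the class of the variety of pairs $(\omega,\ell)$ with
$\ell\subset\Ker\omega$, which is birational to both $\bbP(W)$ and $\bbP(V)$.
So here, as in [HL] and [LS], the small exponent comes from a Cremona
transformation. The difference is that the transformation alone leaves a factor
$1+\bbL$.
\end{remark}

\subsection{Two Grassmannians} Let $\dim V=5$ and $\dim E=10$. Choose two
isomorphisms $\phi_1,\phi_2:\Lambda^2V\to E$. Let $G_i\subset\bbP(E)$ be the
image of $\Gr(2,V)$ under $\phi_i$. Its projective dual
$G_i^\vee\subset\bbP(E^\vee)$ is the image of $\Gr(2,V^\vee)$ under the inverse
transpose of $\phi_i$.

\begin{thm}\label{two}
For arbitrary $\phi_1$, $\phi_2$ put $X=G_1\cap G_2$ and
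$Y=G_1^\vee\cap G_2^\vee$. Then $\bbL([X]-[Y])=0$.
\end{thm}

\begin{pf} As in [BCP], consider the incidence divisor in
$G_1\times G_2^\vee$. Lemma \ref{hyperplane} applied to its two projections
gives
$$c_2\q{4}[G]+\bbL^4[Y]=c_2\q{4}[G]+\bbL^4[X].$$
Thus $\bbL^4$ kills $[X]-[Y]$.

For the second relation we treat the two Grassmannians differently. Let
$A=\phi_1(F)$; it has rank $4$. Let $A'$ be the family of rank $6$ with fibres
$\phi_2(\Lambda^2h)$, where $h$ runs through the hyperplanes in $V$. The
annihilator of $\Lambda^2h$ is $h^\perp\wedge V^\vee$, so $A'^\perp$ is the
image of the family $F$ attached to $V^\vee$.

By \ref{planes}, the members of $A$ through a point $p\in\bbP(E)$ form a line
if $p\in G_1$, and there are none otherwise. The members of $A'$ through $p$
form a plane if $p\in G_2$, and there is just one otherwise. Hence
$$A\cdot A'=\q{2}\bigl([G]+\bbL\q{2}[X]\bigr).$$
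In $\bbP(E^\vee)$ the roles are reversed: $A'^\perp$ has a line of members
through each point of $G_2^\vee$, and the dimension jumps for $A^\perp$ along
$G_1^\vee$. Hence
$$A^\perp\cdot A'^\perp=\q{2}\bigl([G]+\bbL\q{2}[Y]\bigr).$$
These classes are equal by Lemma \ref{duality} with $d=0$. Therefore $\q{2}^2$
kills $\bbL([X]-[Y])$, and we conclude by Lemma \ref{cancel}.
\end{pf}

\subsection{Divisors in flag varieties} Let $\dim V=2n+1$ with $n\geq 2$. On
the variety of flags $U_n\subset U_{n+1}\subset V$ take any section $s$ of
$\det U_n^\vee\otimes\det U_{n+1}^\vee$. The projections to $\Gr(n,V)$ and
$\Gr(n+1,V)$ are $\bbP^n$-bundles, and $s$ is a linear form on each fibre. Let
$X\subset\Gr(n,V)$ and $Y\subset\Gr(n+1,V)$ be the loci where this form is
zero.

\begin{thm}\label{flags}
We have $\bbL^{n-1}([X]-[Y])=0$.
\end{thm}

\begin{pf} Let $\gamma$ be the common class of the two Grassmannians. As in
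[IMOU] and [KR], the zero locus of $s$ has class
$$\q{n}\gamma+\bbL^n[X]=\q{n}\gamma+\bbL^n[Y],$$
so $\bbL^n$ kills $[X]-[Y]$.

Let $B$ be the variety of flags $U_{n-1}\subset U_{n+2}$. Let $Z$ be the
variety of flags $U_{n-1}\subset U_n\subset U_{n+2}$ such that $s$ vanishes at
$(U_n,U_{n+1})$ for every $U_{n+1}$ between $U_n$ and $U_{n+2}$. Dually, let
$Z'$ be the variety of flags $U_{n-1}\subset U_{n+1}\subset U_{n+2}$ such that
$s$ vanishes at $(U_n,U_{n+1})$ for every $U_n$ between $U_{n-1}$ and
$U_{n+1}$.

\medskip

\noindent{\it Claim.} $[Z]=[Z']$.

\medskip

Assume the claim. The fibre of $Z$ over $U_n$ is $\bbP^{n-1}\times\Gr(2,n+1)$
if $U_n\in X$, and $\bbP^{n-1}\times\Gr(2,n)$ otherwise. Since
$$[\Gr(2,n+1)]-[\Gr(2,n)]=\bbL^{n-1}\q{n},$$
we obtain
$$[Z]=\q{n}[\Gr(2,n)]\gamma+\bbL^{n-1}\q{n}^2[X].$$
The same formula holds for $Z'$, with $Y$ in place of $X$. So $\q{n}^2$ kills
$\bbL^{n-1}([X]-[Y])$, and the theorem follows from Lemma \ref{cancel}.

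To prove the claim, partition $B$ into pieces over which the tautological
bundles are trivial, and work over one piece $B_0$. There we identify
$U_{n+2}/U_{n-1}$ with a fixed $3$-dimensional space $T$. Put
$\ell=U_n/U_{n-1}$ and $\pi=U_{n+1}/U_{n-1}$. For each $b\in B_0$ the section
$s$ becomes a section of $\Hom(\ell,T/\pi)$ on the variety of flags
$\ell\subset\pi\subset T$. Such a section is induced by a unique traceless
endomorphism $u_b$ of $T$, which depends regularly on $b$. It vanishes at
$(\ell,\pi)$ if and only if $u_b(\ell)\subset\pi$.

Thus the fibre of $Z$ over $b$ consists of the eigenlines of $u_b$. The fibre
of $Z'$ consists of the invariant planes, that is, of the eigenlines of the
transpose $u_b^t$. The eigenvalue is a regular function, so over $B_0$ both $Z$
and $Z'$ map to $B_0\times\bbA^1$. Their fibres over $(b,\lambda)$ are
$\bbP(\Ker(u_b-\lambda))$ and $\bbP(\Ker(u_b^t-\lambda))$. These have the same
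dimension, and the claim follows by Remark B.
\end{pf}

\noindent{\it Proof of Theorem \ref{main}.} In case (a) the forms of rank $2$
have codimension $10$ in $\bbP(\Lambda^2V^\vee)$, so the general
$\bbP(W)=\bbP^6$ misses them. Hence $y=[Y]$ in Theorem \ref{pfaffian} with
$k=n=7$. Case (b) is Theorem \ref{two}, and case (c) is Theorem \ref{flags}
with $n=2$. So $\bbL([X]-[Y])=0$ in all three cases, and
$$P(\bbL)([X]-[Y])=P(0)([X]-[Y])$$
for every $P\in\bbZ[t]$. The Calabi--Yau threefolds $X$ and $Y$ are not
birational, by [BC] in case (a), by [BCP], [OR] in case (b), and by [KR] in
case (c). By Remark C the right hand side vanishes only if $P(0)=0$.\qed

\subsection{Two spinor varieties} Let $\Delta_+$, $\Delta_-$ be the half-spin
representations of $\operatorname{Spin}_{10}$. They have dimension $16$ and are
dual to each other. Let $S_\pm\subset\bbP(\Delta_\pm)$ be the varieties of pure
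spinors; these are isomorphic. For $g\in\operatorname{GL}(\Delta_+)$ with
inverse transpose $g^\vee$ put
$$X=S_+\cap gS_+,\qquad Y=S_-\cap g^\vee S_-.$$
Manivel [Man] proved that for general $g$ these are non-birational Calabi--Yau
fivefolds, and that they are L-equivalent.

\begin{thm}\label{spinor}
For general $g$ we have $1\leq e(X,Y)\leq 2$.
\end{thm}

\begin{pf} The lower bound follows from Remark C. Let $Q\subset\bbP^9$ be the
quadric of isotropic lines. For $x\in Q$ the Clifford multiplications
$x:\Delta_+\to\Delta_-$ and $x:\Delta_-\to\Delta_+$ have rank $8$. The kernel
of each is the image of the other, and each is its own transpose up to sign. So
the kernels of the first map form a family $A$ of rank $8$ in $\Delta_+$ with
base $Q$, and the kernels of the second form the family $A^\perp$.

The vectors which annihilate a nonzero spinor form an isotropic subspace. It
has dimension $5$ for a pure spinor. The other points of $\bbP(\Delta_\pm)$
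form a single orbit ([Ig]), and for them it has dimension $1$, as one checks on
the representative $1+e_1\wedge e_2\wedge e_3\wedge e_4$. Thus the members of
$A$ through $p\in\bbP(\Delta_+)$ have class $\q{5}=1+\bbL\q{4}$ if $p\in S_+$,
and class $1$ otherwise. Hence
\begin{eqnarray*}
A\cdot gA&=&\q{16}+2\bbL\q{4}[S_+]+\bbL^2\q{4}^2[X],\\
A^\perp\cdot(gA)^\perp&=&\q{16}+2\bbL\q{4}[S_-]+\bbL^2\q{4}^2[Y].
\end{eqnarray*}
By Lemma \ref{duality} with $d=0$, the element $\bbL^2([X]-[Y])$ is killed by
$\q{4}^2$. By Manivel's theorem it is killed by a power of $\bbL$. It is
therefore zero by Lemma \ref{cancel}.
\end{pf}

\end{document}
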